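\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{wide, labelindent=0pt,label={\upshape(\roman*)}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ho}{\mathcal H}
\newcommand{\V}{\mathcal V}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Y}{\mathcal Y}
\newcommand{\K}{\mathcal K}
\newcommand{\Lie}{\mathcal L}
\newcommand{\Dh}{\Delta_{\mathcal H}}
\newcommand{\Ric}{\mathrm{Ric}}

\title{A Ricci flow on sub-Riemannian manifolds of arbitrary step and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a Ricci flow for sub-Riemannian manifolds. It deforms the horizontal distribution, the metric and an adapted connection, and it diffuses only in horizontal directions. On a closed manifold it has a unique solution for every initial datum, whatever the step of the distribution, and the solution lasts until the torsion or the curvature blows up. Under H\"ormander's condition the flow is regularizing in all directions. We deduce a sub-Laplacian comparison theorem without curvature hypothesis, long time existence for two classes of Riemannian foliations, and a convergence theorem to the Hopf fibration for large data.
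\end{abstract}

\tableofcontents

\section{Introduction}

The Ricci tensor of a Riemannian manifold has two main uses. Its lower bounds control the Laplacian of the distance, and it generates Hamilton's flow \cite{Ham82}. In sub-Riemannian geometry the first use is well developed, see \cite{BG,GT}. Baudoin \cite{Bau} recently extended it to Riemannian foliations with minimal leaves, and thereby to distributions of arbitrary step. Baudoin and Yang \cite{BY} then treated general foliations.

The second use has been confined to special geometries. The transverse metric of a Riemannian foliation can be evolved by the Ricci flow of the local leaf spaces \cite{LMR,BHV}, see also \cite{SWZ,Feng}. That equation is transversally parabolic and does not involve the bracket structure of the distribution. Partial Ricci flows have been solved along certain foliations \cite{RS}. On contact three-manifolds there is the fourth order Cartan flow of Cheng and Lee \cite{CL}. Chang, van Koert and Wu \cite{CKW} proposed the torsion flow as a CR analogue of the Ricci flow and left its short time existence open; special initial data are treated in \cite{CW}. To our knowledge, no existence theorem was available for a subelliptic Ricci flow of a general distribution.

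The purpose of this paper is to prove one. A sub-Riemannian manifold has no Levi-Civita connection, so we make the connection one of the unknowns. Let $g$ be a Riemannian metric, let $\Pi$ be the orthogonal projection onto a distribution $\Ho$, and let $\nabla$ be a connection for which $g$ and $\Ho$ are parallel. Write $T$ and $R$ for its torsion and curvature. In an orthonormal frame $X_1,\dots,X_n$ of $\Ho$, set
\begin{equation}\label{tensors}
\begin{aligned}
\Rc U&=\sum_{i=1}^n R(U,X_i)X_i-(\nabla_{X_i}T)(X_i,U)-T(X_i,T(X_i,U)),\\
\Y U&=\sum_{i=1}^n (\nabla_{X_i}R)(X_i,U)+R(X_i,T(X_i,U)).
\end{aligned}
\end{equation}
The first of these is the Ricci-like tensor of \cite{Bau}, up to two terms quadratic in the torsion. We call \emph{horizontal Ricci flow} the system
\begin{equation}\label{flow}
\partial_t g(U,U)=-2\langle \Rc U,U\rangle,\qquad
\partial_t\Pi=[\Rc,\Pi],\qquad
\partial_t\nabla_U=\Y U-\nabla_U\Rc .
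\end{equation}
For $\Ho=TM$ and the Levi-Civita connection, it is Hamilton's flow. In general it commutes with the canonical variation $g_\Ho\oplus\frac1\varepsilon g_\V$, so the evolution of the sub-Riemannian structure does not depend on $\varepsilon$.

\subsection*{Main results}

All manifolds below are closed.

\begin{itemize}
\item \textbf{Existence and uniqueness} (Theorem \ref{main}).
The system \eqref{flow} has a unique maximal solution for every initial datum. Nothing is assumed about the step or the regularity of the flag of $\Ho$, and no foliation or symmetry is needed. The maximal time $t_*$ satisfies
\[
t_*-t\ \ge\ \frac{c}{\max_M\big(|T|^2+|R|\big)(t)},
\]
where $c>0$ depends only on the dimension.

\item \textbf{Regularization} (Theorem \ref{smoothing}).
If $\Ho$ is bracket generating, of any step, then finitely many derivatives of the initial datum control all derivatives of $T$ and $R$ at small positive times. In step two, bounds on $|T|$ and $|R|$ suffice, as in Shi's estimates \cite{Shi}.

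\item \textbf{Comparison without curvature bounds} (Theorem \ref{comparison}).
Along the flow, the Riemannian distance satisfies
\[
(\Dh^1+\Dh^2-\partial_t)\,d_t\le \frac{n\pi^2}{4d_t}+\tau(t)\,d_t,
\]
where $\tau$ depends only on the size of the torsion. A matching gradient bound holds for the horizontal heat equation.

\item \textbf{Long time existence} (Theorems \ref{preserved} and \ref{long}).
The flow preserves Riemannian foliations, and it preserves the contact condition in dimension three. If the leaves have dimension one, or are of Carnot type of any step, a singularity can only come from the transverse curvature.

\item \textbf{Convergence to the Hopf fibration} (Theorem \ref{convergence} and Corollary \ref{hopf}).
Take any contact structure transverse to an oriented circle bundle over $\mathbf S^2$, and lift to it any metric of $\mathbf S^2$. After rescaling, the flow deforms it through contact structures to a quotient of the standard sub-Riemannian three-sphere. A similar result holds in every odd dimension.
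\end{itemize}

The difficulty is that a vertical derivative is at least as strong as two horizontal ones. Hence first order terms can make a subelliptic system ill-posed, see Remark \ref{illposed}. Our main observation is that for \eqref{flow} all vertical derivatives cancel from the equations of $T$ and $R$. Indeed, \eqref{flow} is a heat equation for the solder and connection forms on the frame bundle. Its generator is a sum of squares of Lie derivatives, and so it commutes with the exterior derivative.

Several of our tools are borrowed. Elliptic deformations of Cartan connections are due to Min-Oo and Ruh \cite{MR}, see also \cite{LMR,Ort}. Weitzenb\"ock formulas in terms of Lie derivatives are developed by Elworthy, Le Jan and Li \cite{ELL}. Altschuler \cite{Alt} deformed plane fields on three-manifolds by a degenerate heat equation. We also use the gauges of DeTurck \cite{DeT} and Uhlenbeck \cite{Ham86}, and Kotschwar's energy method \cite{Kot}.

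\subsection*{Outlook}

We point out what is not proved here. The flow is not autonomous in the sub-Riemannian metric alone, since a canonical initial connection need not stay canonical. In particular we do not solve the torsion flow of \cite{CKW}. Except for contact three-manifolds, we show that the bracket generating condition persists only for a short time. As in \cite{Bau}, the comparison theorem concerns the Riemannian distance. Finally, we do not know whether the flow has a monotone entropy in the sense of Perelman.

\

\textbf{Notations:}
\begin{itemize}
\item Subscripts $\Ho$ and $\V$ denote horizontal and vertical components.
\item $A*B$ is a bilinear expression in $A$ and $B$ with bounded parallel coefficients.
\item $C$ is a constant that may change from line to line.
\item Repeated indices are summed, and all data are smooth.
\end{itemize}

\section{The horizontal Ricci flow}

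\subsection{Framework and standing assumptions}

Let $M$ be a closed connected manifold of dimension $n+m$. An \emph{adapted structure} on $M$ is a triple $(g,\Ho,\nabla)$, where $g$ is a Riemannian metric, $\Ho$ is a sub-bundle of $TM$ of rank $n$, and $\nabla$ is a metric connection that preserves $\Ho$. We put $\V=\Ho^\perp$. Our conventions are
\[
T(U,V)=\nabla_UV-\nabla_VU-[U,V],\qquad R(U,V)=[\nabla_U,\nabla_V]-\nabla_{[U,V]},
\]
and we write $\K=(T,R)$. The horizontal Laplacian on functions and tensors is $\Dh=\sum_i\nabla^2_{X_i,X_i}$.

Every sub-Riemannian structure of constant rank extends to an adapted structure. It suffices to extend the metric and to take Hladky's connection \cite{Hla}, which is the one used in \cite{Bau,BY}. The Tanaka--Webster connection of a pseudohermitian manifold is another example.

\begin{remark}
In the setting and notation of \cite{Bau}, the tensor $\mathfrak R$ of that paper is
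\[
\mathfrak R(U,U)=\langle\Rc U,U\rangle+\frac14(J_U,J_U)_\Ho-\sum_i|T(X_i,U)|^2 .
\]
Thus $\Rc$ carries all the curvature and all the derivatives of the torsion that occur in $\mathfrak R$.
\end{remark}

\subsection{The flow on the frame bundle}

Fix an initial adapted structure. Let $E=E_\Ho\oplus E_\V$ be the bundle $TM$ with the initial metric and splitting, and let $\mathfrak k=\mathfrak{so}(E_\Ho)\oplus\mathfrak{so}(E_\V)$. A \emph{pair} $(\theta,\nabla)$ consists of an isomorphism $\theta:TM\to E$ and a metric connection on $E$ that preserves the splitting. Pulling back by $\theta$ gives an adapted structure. We use $\theta$ to view all tensors as sections of the fixed Euclidean bundles built from $E$, and we consider the system
\begin{equation}\label{flow2}
\partial_t\theta=-\Rc\circ\theta,\qquad \partial_t\nabla=\Y\circ\theta .
\end{equation}

\begin{proposition}\label{scaling}
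Solutions of \eqref{flow} correspond bijectively to solutions of \eqref{flow2} with $\theta_0=\mathrm{id}$. If $(g_\Ho\oplus g_\V,\Ho,\nabla)(t)$ is a solution and $\alpha,\beta>0$, then so is $(\alpha^2g_\Ho\oplus \beta^2g_\V,\Ho,\nabla)(t/\alpha^2)$.
\end{proposition}

\begin{proof}
Differentiating $\theta^*g_0$, $\theta^{-1}\Pi_0\theta$ and $\theta^{-1}\nabla\theta$ along \eqref{flow2} gives \eqref{flow}. Conversely, given a solution of \eqref{flow}, view $\Rc$ as an endomorphism of $TM$ and solve $\partial_t\theta=-\theta\Rc$ with $\theta_0=\mathrm{id}$. Then $\theta^*g_0$ and $\theta^{-1}\Pi_0\theta$ solve the same linear ordinary differential equations as $g$ and $\Pi$, so they equal $g$ and $\Pi$. The connection $\theta\nabla\theta^{-1}$ solves the second equation of \eqref{flow2}.

Replacing $\theta$ by $\alpha\theta_\Ho+\beta\theta_\V$ does not change the connection on $TM$. It therefore multiplies $\Rc$ and $\Y$, as tensors on $M$, by $\alpha^{-2}$. This proves the last claim.
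\end{proof}

Let $P$ be the principal $\mathbf O(n)\times\mathbf O(m)$-bundle of adapted orthonormal frames of $E$. A pair defines on $P$ an $\mathbb R^{n+m}$-valued one-form $\theta$ and a connection form $\omega$. For $a\in\mathbb R^{n+m}$, let $Y_a$ be the vector field with $\theta(Y_a)=a$ and $\omega(Y_a)=0$. A tensor $u$ is an equivariant function on $P$, and $\nabla_au=Y_au$. The structure equations are
\begin{equation}\label{structure}
du=(\nabla u)(\theta)-\omega\cdot u,\qquad
d\theta=T[\theta]-\omega\wedge\theta,\qquad
d\omega=R[\theta]-\omega\wedge\omega,
\end{equation}
where $S[\theta]$ is the two-form $(V,W)\mapsto S(\theta V,\theta W)$. They imply the Ricci identity
\begin{equation}\label{ricci}
\nabla_a\nabla_bu-\nabla_b\nabla_au=R(a,b)\cdot u-\nabla_{T(a,b)}u .
\end{equation}

We treat \eqref{flow2} together with an elliptic regularization. Let $\varepsilon\in[0,1]$ and let $(e_j)$ be the standard basis of $\mathbb R^{n+m}$. Put $f_j=e_j$ for $j\le n$ and $f_j=\sqrt\varepsilon\, e_j$ for $j>n$. We write
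\[
\nabla_j=\nabla_{f_j},\qquad Du=(\nabla_ju)_j,\qquad T_j=T(f_j,\cdot),\qquad R_j=R(f_j,\cdot).
\]
The \emph{$\varepsilon$-flow} is the system \eqref{flow2} with
\[
-\Rc a=(\nabla_jT)(f_j,a)+T_jT_ja+(R_ja)f_j,\qquad
\Y a=(\nabla_jR)(f_j,a)+R_jT_ja .
\]
These are tensors, because $\sum_j f_j\otimes f_j$ is invariant under the structure group. For $\varepsilon=0$ we recover the horizontal Ricci flow, and $Du$ is the horizontal part of $\nabla u$.

\subsection{Evolution of the torsion and the curvature}

Let $\Lie_j$ be the Lie derivative along $Y_{f_j}$. On time dependent differential forms on $P$ we define
\[
\Box=\partial_t-\sum_j\Lie_j^2 .
\]
On tensors, viewed as functions, this is $\partial_t-\nabla_j\nabla_j$. For $\varepsilon=0$ it is $\partial_t-\Dh$. For a tensor $S$ with two skew-symmetric arguments, put
\begin{align*}
\mathcal B(S)(a,b)={}&2(\nabla_jS)(T_ja,b)+2(\nabla_jS)(a,T_jb)\\
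&+2S(T_ja,T_jb)-S\big(f_j,R(a,b)f_j\big).
\end{align*}
The whole paper rests on the next proposition. In \eqref{evolT} and \eqref{evolR}, the only derivatives on the right are in the directions $f_j$.

\begin{proposition}\label{evolution}
Along the $\varepsilon$-flow, every time dependent tensor $u$ satisfies
\begin{equation}\label{commute}
\Box\nabla_au=\nabla_a\Box u+2(\nabla_j\nabla u)(T_ja)-2(R_ja)\cdot\nabla_ju .
\end{equation}
Moreover,
\begin{align}
\Box T(a,b)&=\mathcal B(T)(a,b)-2(R_ja)T_jb+2(R_jb)T_ja,\label{evolT}\\
\Box R(a,b)&=\mathcal B(R)(a,b)-2[R_ja,R_jb].\label{evolR}
\end{align}
\end{proposition}

\begin{proof}
Cartan's formula and \eqref{structure} give
\[
\Lie_j\theta=T_j\theta+\omega f_j,\qquad \Lie_j\omega=R_j\theta .
\]
Applying $\Lie_j$ again and summing, we get
\[
\sum_j\Lie_j^2\theta=-\Rc\theta+T(f_j,\omega f_j),\qquad
\sum_j\Lie_j^2\omega=\Y\theta+R(f_j,\omega f_j).
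\]
Hence the flow reads
\begin{equation}\label{heat}
\Box\theta=-T(f_j,\omega f_j),\qquad \Box\omega=-R(f_j,\omega f_j).
\end{equation}
The operator $\Box$ commutes with $d$, and
\[
\Box(\alpha\wedge\beta)=\Box\alpha\wedge\beta+\alpha\wedge\Box\beta-2\Lie_j\alpha\wedge\Lie_j\beta .
\]
We apply $\Box$ to each equation in \eqref{structure} and evaluate the result on the fields $Y_a$. On these fields $\omega$, $\Box\theta$ and $\Box\omega$ vanish, while $\Lie_j\theta(Y_a)=T_ja$ and $\Lie_j\omega(Y_a)=R_ja$.

The first equation gives
\[
\nabla_a\Box u=\Box\nabla_au-2(\nabla_j\nabla u)(T_ja)+2(R_ja)\cdot\nabla_ju,
\]
which is \eqref{commute}. For the other two, we evaluate on $(Y_a,Y_b)$. For $S=T$ or $S=R$ we find
\begin{align*}
\Box(S[\theta])&=\Box S(a,b)-2(\nabla_jS)(T_ja,b)-2(\nabla_jS)(a,T_jb)-2S(T_ja,T_jb),\\
\Box(\omega\wedge\theta)&=-2(R_ja)T_jb+2(R_jb)T_ja,\\
\Box(\omega\wedge\omega)&=-2[R_ja,R_jb].
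\end{align*}
Since $d\omega(Y_a,Y_b)=R(a,b)$, differentiating \eqref{heat} gives, on the same fields,
\[
d\Box\theta=-T\big(f_j,R(a,b)f_j\big),\qquad d\Box\omega=-R\big(f_j,R(a,b)f_j\big).
\]
Substituting these values in $d\Box\theta=\Box(T[\theta])-\Box(\omega\wedge\theta)$ and $d\Box\omega=\Box(R[\theta])-\Box(\omega\wedge\omega)$ yields \eqref{evolT} and \eqref{evolR}.
\end{proof}

\subsection{A priori estimates}

In this subsection we consider a solution of the $\varepsilon$-flow. No constant depends on $\varepsilon$. We use the identity
\[
\Box|u|^2=2\langle u,\Box u\rangle-2|Du|^2
\]
and the weak maximum principle: at a spatial maximum of a function $\Phi$ on $M$ one has $\partial_t\Phi\le\Box\Phi$. Neither requires ellipticity.

\begin{lemma}\label{doubling}
Let $\Lambda(t)=\max_M(|T|^2+|R|)$. There is $c=c(n+m)>0$ such that $\Lambda(t)\le4\Lambda(0)$ for $t\le c/\Lambda(0)$, as long as the solution exists.
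\end{lemma}

\begin{proof}
Let $S=T$ or $S=R$. By Proposition \ref{evolution},
\[
|\Box S|\le C|T||DS|+C(|T|^2+|R|)|S| ,
\]
and therefore $\Box|S|^2\le C(|T|^2+|R|)|S|^2$. So $Q=|T|^4+|R|^2$ satisfies $\Box Q\le CQ^{3/2}$. By the maximum principle, $Q\le4\Lambda(0)^2$ for $t\le c/\Lambda(0)$.
\end{proof}

For the derivatives we use the following form of Bernstein's method.

\begin{lemma}\label{bernstein}
Let $u$ be a tensor and $w$ a positive function on $M\times[0,t_1)$, with $t_1<\infty$. Assume that
\[
|u|\le A,\qquad |\Box u|\le A(1+|Du|),\qquad \Box w\le A(1+|Du|)w+A|Du|^2\sqrt w .
\]
Then $w$ is bounded in terms of $A$, $t_1$ and $\max_M w(0)$.
\end{lemma}

\begin{proof}
We have $\Box|u|^2\le-|Du|^2+C$. Let $\delta=1/(8A^2)$ and $\Phi=\log w+\delta|u|^2$. At a spatial maximum of $\Phi$,
\[
|D\log w|^2=\delta^2\big|D|u|^2\big|^2\le\frac\delta2|Du|^2 .
\]
At such a point we thus have
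\begin{align*}
\partial_t\Phi&\le\frac{\Box w}{w}+|D\log w|^2+\delta\,\Box|u|^2\\
&\le A(1+|Du|)+\Big(\frac A{\sqrt w}-\frac\delta2\Big)|Du|^2+C .
\end{align*}
The right side is bounded above if $\sqrt w\ge4A/\delta$. So $\max_M\Phi$ grows at a bounded rate whenever it exceeds a fixed threshold.
\end{proof}

\begin{lemma}\label{higher}
Let $k\ge0$, assume that $\K,\dots,\nabla^k\K$ are bounded, and set $u=\nabla^k\K$. Then
\begin{align}
|\Box u|&\le C(1+|Du|),\label{est1}\\
|\Box\nabla u|&\le C|D\nabla u|+C(1+|D\K|)(1+|\nabla u|).\label{est2}
\end{align}
Moreover $1+|D\K|\le C(1+|Du|)$.
\end{lemma}

\begin{proof}
We claim that $\Box\nabla^l\K=T*D\nabla^l\K+P_l$, where $P_l$ is a polynomial in $\K,\dots,\nabla^l\K$ whose monomials contain at most $l+1$ derivatives in total. For $l=0$ this is Proposition \ref{evolution}. For $v=\nabla^l\K$, the identities \eqref{commute} and \eqref{ricci} give
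\[
\Box\nabla v=\nabla\Box v+T*D\nabla v+R*Dv,\qquad \nabla Dv=D\nabla v+T*\nabla v+R*v .
\]
So the claim passes from $l$ to $l+1$, with
\[
P_{l+1}=\nabla P_l+\nabla T*Dv+T*T*\nabla v+T*R*v+R*Dv .
\]
This proves \eqref{est1}. It also proves \eqref{est2} for $k=0$. If $k\ge1$, then $2(k+1)>k+2$, so each monomial of $P_{k+1}$ contains $\nabla^{k+1}\K$ at most once, and \eqref{est2} follows again. Finally, $D\K=Du$ if $k=0$, and $D\K$ is bounded if $k\ge1$.
\end{proof}

\begin{proposition}\label{propagation}
If $|\K|\le A$ on $[0,t_1)$ with $t_1<\infty$, then $|\nabla^k\K|$ is bounded there in terms of $k$, $n+m$, $A$, $t_1$ and the initial bounds for $\K,\dots,\nabla^k\K$.
\end{proposition}

\begin{proof}
Assume the statement up to order $k$. Let $u=\nabla^k\K$ and $w=1+|\nabla u|^2$. By Lemma \ref{higher},
\[
\Box w\le2|\nabla u||\Box\nabla u|-2|D\nabla u|^2\le C(1+|Du|)w .
\]
Lemma \ref{bernstein} then bounds $w$.
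\end{proof}

The next lemma turns covariant bounds into bounds in coordinates.

\begin{lemma}\label{ode}
Let $(\theta,\nabla)$ be a family of pairs on $[0,t_1)$ with $\partial_t\theta=A\circ\theta$ and $\partial_t\nabla=B\circ\theta$. Assume that $\nu_k(t)=\sum_{l\le k}\max_M(|\nabla^lA|+|\nabla^lB|)$ is integrable. Then $\theta^{\pm1}$ is bounded, and the $C^k$ norm of $\partial_t(\theta,\nabla)$ is at most $C\nu_k(t)$. Here $C$ is controlled by $\int\nu_k$ and the $C^k$ norms of $\theta_0^{\pm1}$ and the initial connection. In particular, the family converges in $C^k$ as $t\to t_1$, and the limit of $\theta$ is invertible.
\end{lemma}

\begin{proof}
The case $k=0$ is Gronwall's lemma. In a local trivialization with connection coefficients $\Gamma_p$, we have $\partial_pu=\nabla_{\theta(\partial_p)}u-\Gamma_p\cdot u$. So the partial derivatives of order $k$ of $A$ and $B$ are linear in their covariant derivatives of order at most $k$. The coefficients are polynomials in the derivatives of order at most $k-1$ of $(\theta,\Gamma)$. Induction on $k$ and Gronwall's lemma finish the proof.
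\end{proof}

\subsection{Existence and uniqueness}

\begin{theorem}\label{main}
For every adapted structure on a closed manifold, the horizontal Ricci flow has a unique maximal smooth solution on an interval $[0,t_*)$ with $t_*>0$. There is $c=c(n+m)>0$ such that, for all $t\in[0,t_*)$,
\[
t_*-t\ge\frac c{\max_M(|T|^2+|R|)(t)} .
\]
If $\Ho_0$ is bracket generating of step at most $s$, then so is $\Ho_t$ for small $t$.
\end{theorem}

\begin{proof}
\emph{Uniqueness, for every $\varepsilon\in[0,1]$.} Let $(\theta,\nabla)$ and $(\tilde\theta,\tilde\nabla)$ be two solutions on a compact time interval, with the same initial value. Put $\phi=(\theta-\tilde\theta,\nabla-\tilde\nabla)$ and $S=\K-\tilde\K$. Both are sections of fixed bundles. For a given smooth tensor $u$, we have $|(D-\tilde D)u|\le C|\phi|$ pointwise. The tensors $\Rc$ and $\Y$ are traces of $D\K$ plus polynomials in $\K$. Hence
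\[
|\partial_t\phi|\le C(|DS|+|S|+|\phi|).
\]
We also have
\[
DD\K-\tilde D\tilde D\tilde\K=D\big(DS+(D-\tilde D)\tilde\K\big)+(D-\tilde D)\tilde D\tilde\K .
\]
So \eqref{evolT} and \eqref{evolR} give
\[
\partial_tS=\mathrm{tr}\,D(DS+V)+O(|DS|+|S|+|\phi|),\qquad |V|\le C|\phi| .
\]
Take $L^2$ norms for a fixed smooth measure. The formal adjoint of $D$ is $-\mathrm{tr}\,D$ plus a bounded term of order zero. Integrating by parts and using Young's inequality, we obtain
\[
\frac d{dt}\big(\|S\|^2+\|\phi\|^2\big)\le-\|DS\|^2+C\big(\|S\|^2+\|\phi\|^2\big).
\]
Thus $\phi=0$.

\emph{Short time existence for $\varepsilon>0$.} Let $\nabla^0$ be the initial connection. Then $\Theta=(\theta,\nabla-\nabla^0)$ is a one-form on $M$ with values in $E\oplus\mathfrak k$. In local coordinates, $\K[\theta]$ has components $\partial_q\Theta_r-\partial_r\Theta_q$ up to terms of order zero. So the $\varepsilon$-flow has the form
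\[
\partial_t\Theta_r=a^{pq}\partial_p(\partial_q\Theta_r-\partial_r\Theta_q)+\text{terms of order at most one},
\]
where $a=\sum_j\theta^{-1}f_j\otimes\theta^{-1}f_j$ is positive definite.

Consider the section $\xi=a^{pq}\nabla^0_p\Theta_q$ of $E\oplus\mathfrak k$. Let $W$ be the invariant vector field on $P$ with $(\theta,\omega)(W)=\xi$. By Cartan's formula, $\Lie_W(\theta,\omega)$ equals $d\xi$ up to terms of order at most one in $\Theta$. Adding $\Lie_W(\theta,\omega)$ to the right side of the flow therefore gives
\[
\partial_t\Theta_r=a^{pq}\partial_p\partial_q\Theta_r+\text{terms of order at most one}.
\]
This is a strictly parabolic quasilinear system on a closed manifold, so it has a smooth solution for a short time. The flow of $-W$ consists of automorphisms of $P$. Pulling back by them gives a solution of the $\varepsilon$-flow.

\emph{The limit $\varepsilon\to0$.} If $\Lambda(0)=0$, the constant family is a solution. Otherwise let $t_0=c/\Lambda(0)$. Suppose that the maximal time of the $\varepsilon$-flow is at most $t_0$. By Lemma \ref{doubling}, Proposition \ref{propagation} and Lemma \ref{ode}, the solution converges smoothly at that time. It can then be restarted, which is a contradiction. Hence all the $\varepsilon$-flows exist on $[0,t_0]$.

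The same three results bound them in every $C^k$ norm, uniformly in $\varepsilon$, together with $\theta^{-1}$. The equation then bounds all time derivatives. By the Arzel\`a--Ascoli theorem, a subsequence converges smoothly on $M\times[0,t_0]$ to a solution with $\varepsilon=0$.

By uniqueness there is a maximal solution. Restarting it at time $t$ gives the bound on $t_*-t$. Finally, on a closed manifold, the condition that the brackets of length at most $s$ span $TM$ is open.
\end{proof}

From now on $\varepsilon=0$, and the indices $i,j,k,l$ of tensor components run from $1$ to $n$.

\subsection{Regularization}

We now show that the brackets of $\Ho$ carry the smoothing effect to the vertical directions. The time weights in the next lemma are of the kind used for the linear heat equation in \cite{BG}.

\begin{lemma}\label{gain}
Assume that $\K,\dots,\nabla^k\K$ are bounded by $A\ge1$ on $[0,t_1]$, where $t_1\le1$. Assume also that $u=\nabla^k\K$ satisfies
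\begin{equation}\label{coercive}
|\nabla u|^2\le A\big(1+|Du|^2+|DDu|^2\big).
\end{equation}
Then $|\nabla u|\le C/t$, where $C$ depends only on $k$, $n+m$ and $A$.
\end{lemma}

\begin{proof}
Let $w=1+t|Du|^2+A^{-1}t^2|\nabla u|^2$. Since $Du$ is a parallel projection of $\nabla u$, we have $|\Box Du|\le|\Box\nabla u|$. Also $t(1+|\nabla u|)\le C\sqrt w$. Therefore
\begin{align*}
\Box w\le{}&|Du|^2+2A^{-1}t|\nabla u|^2-2t|DDu|^2\\
&-2A^{-1}t^2|D\nabla u|^2+Ct\big(|Du|+\sqrt w\big)|\Box\nabla u| .
\end{align*}
By \eqref{coercive}, the first line is at most $2+3|Du|^2$. By Lemma \ref{higher},
\[
t|\Box\nabla u|\le Ct|D\nabla u|+C(1+|Du|)\sqrt w .
\]
Young's inequality absorbs the term in $D\nabla u$ and gives
\[
\Box w\le C(1+|Du|)w+C|Du|^2\sqrt w .
\]
Since $w(0)=1$, Lemma \ref{bernstein} bounds $w$.
\end{proof}

\begin{theorem}\label{smoothing}
\
\begin{enumerate}
\item Consider a solution on $[0,t_0]$ with $|\K|\le A$. Assume that for some $\rho>0$,
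\[
\sum_{i,j}\langle[X_i,X_j],U\rangle^2\ge\rho|U|^2,\qquad U\in\V .
\]
Then $|\nabla^k\K|(t)\le C(k,t,n+m,A,\rho)$ for all $k$ and all $t\in(0,t_0]$.
\item Consider a pair whose distribution is bracket generating, of any step. There are $k_0\in\mathbb N$, $t_0>0$, a $C^{k_0}$ neighborhood $\mathcal U$ of this pair and constants $C(k,t)$ with the following property. Every smooth solution that starts in $\mathcal U$ exists on $[0,t_0]$ and satisfies $|\nabla^k\K|(t)\le C(k,t)$ for all $k$ and all $t\in(0,t_0]$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We have $T(X_i,X_j)_\V=-[X_i,X_j]_\V$. So \eqref{ricci} and the hypothesis give \eqref{coercive} for every bounded tensor $u$. It remains to apply Lemma \ref{gain} inductively, on shrinking time intervals.

(ii) We use H\"ormander's subelliptic estimate \cite{Hor}: there are $\sigma>0$ and $C$ such that
\begin{equation}\label{subelliptic}
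\|v\|_{H^\sigma}\le C\big(\|Dv\|_{L^2}+\|v\|_{L^2}\big)
\end{equation}
for all functions $v$. Taking components, it holds for tensors too. Kohn's proof \cite{Kohn} involves only finitely many derivatives of the vector fields. Hence \eqref{subelliptic} holds uniformly on a $C^{k_1}$ neighborhood of the given pair, for some $k_1\ge3$.

Let $k_0=k_1+2$. By Lemma \ref{doubling}, Proposition \ref{propagation} and Lemma \ref{ode}, we can choose $\mathcal U$ and $t_0$ so that solutions starting in $\mathcal U$ stay in that neighborhood on $[0,t_0]$. In particular $\K$ and $\nabla\K$ are uniformly bounded.

Let $k\ge1$, and assume that $\K,\dots,\nabla^k\K$ are uniformly bounded on $[t_1,t_0]$. Put $v=\nabla^{k+1}\K$ and $w=1+|v|^2$. By \eqref{est2},
\begin{equation}\label{sub}
\Box w\le-|Dv|^2+Cw .
\end{equation}
So $y=\|v\|_{L^2}^2$ satisfies $y'\le-\|Dv\|_{L^2}^2+C(1+y)$. As the derivative of a bounded tensor, $v$ is bounded in $H^{-1}$. Interpolation and \eqref{subelliptic} give $y^{1+\sigma}\le C(\|Dv\|_{L^2}^2+y)$. Hence $y'\le-C^{-1}y^{1+\sigma}+C$, and $y$ is uniformly bounded on $[t_2,t_0]$ for each $t_2>t_1$.

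Thus $w$ is bounded in $L^1$ on $[t_2,t_0]$. For $p\ge2$, \eqref{sub} gives
\[
\frac d{dt}\int_Mw^p\le-\int_M|Dw^{p/2}|^2+Cp\int_Mw^p .
\]
Moreover \eqref{subelliptic} implies a Sobolev inequality for $D$. The Nash--Moser iteration \cite[Chapters 4 and 5]{SC} now bounds $w$ in $L^\infty$ on $[t_3,t_0]$, for each $t_3>t_2$. This completes the induction.
\end{proof}

\section{Comparison, foliations and long time behavior}

\subsection{Sub-Laplacian comparison and gradient bound}

In \cite{Bau}, comparison and gradient estimates require a lower bound on $\mathfrak R$. Along the flow, the variation of the metric cancels the tensor $\Rc$. What remains is controlled by
\[
\tau(t)=\max_{U\in TM,\ |U|=1}\ \sum_i|T(X_i,U)|^2 .
\]
Let $d_t$ be the distance of $g_t$, and let $P_{s,t}$ be the solution operator of $\partial_tf=\Dh f$ from time $s$ to time $t$. Superscripts indicate the factor of $M\times M$ on which $\Dh$ acts. For Hamilton's flow, the first estimate below is due to Bamler \cite{Bam}, whose test fields we use.

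\begin{theorem}\label{comparison}
Along any horizontal Ricci flow, off the diagonal of $M\times M$,
\[
(\Dh^1+\Dh^2-\partial_t)\,d_t\le\frac{n\pi^2}{4d_t}+\tau(t)\,d_t
\]
in the viscosity sense. Moreover, for $f\in C^\infty(M)$ and $s\le t$,
\[
|\nabla P_{s,t}f|_{g_t}^2\le\exp\Big(2\int_s^t\tau\Big)\,P_{s,t}\big(|\nabla f|_{g_s}^2\big).
\]
\end{theorem}

\begin{proof}
Let $\psi$ be a smooth function that touches $d$ from below at $(p,q,t)$, where $\ell=d_t(p,q)>0$. Let $\gamma:[0,\ell]\to M$ be a minimizing unit speed $g_t$-geodesic from $p$ to $q$. Let $X_i$ be a $\nabla$-parallel horizontal orthonormal frame along $\gamma$. For a function $\varphi$ on $[0,\ell]$ and a fixed $i$, consider the variation $\gamma_z(r)=\exp^\nabla_{\gamma(r)}(z\varphi(r)X_i(r))$, and let $V=\partial_r\gamma_z$. At $z=0$, with no summation,
\begin{align*}
\nabla_zV&=\varphi'X_i+\varphi\,T(X_i,\dot\gamma),\\
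\nabla_z\nabla_zV&=\varphi^2\big(R(X_i,\dot\gamma)X_i+(\nabla_{X_i}T)(X_i,\dot\gamma)+T(X_i,T(X_i,\dot\gamma))\big).
\end{align*}
Also $\partial_z^2|V|\le|\nabla_zV|^2+\langle\nabla_z\nabla_zV,V\rangle$ at $z=0$. The function $\psi(\gamma_z(0),\gamma_z(\ell),t)$ touches the length of $\gamma_z$ from below at $z=0$. We sum over $i$ and over the two choices $\varphi=\cos\frac{\pi r}{2\ell}$ and $\varphi=\sin\frac{\pi r}{2\ell}$. The terms in $\varphi\varphi'$ cancel, and we get
\[
(\Dh^1+\Dh^2)\psi\le\frac{n\pi^2}{4\ell}+\tau\ell-\int_0^\ell\langle\Rc\dot\gamma,\dot\gamma\rangle\,dr .
\]
As a function of time, $\psi(p,q,\cdot)$ touches the length of $\gamma$ from below. So $\partial_t\psi=-\int_0^\ell\langle\Rc\dot\gamma,\dot\gamma\rangle\,dr$, which proves the first estimate.

If $\Box u=0$ for a function $u$, then \eqref{commute} gives
\[
\Box|\nabla u|^2=4\langle\nabla_j\nabla u,T_j\nabla u\rangle-2|D\nabla u|^2\le2\tau|\nabla u|^2 .
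\]
The second estimate follows from the maximum principle.
\end{proof}

\subsection{Riemannian foliations and contact structures}

We call an adapted structure \emph{foliated} if $T$ takes its values in $\V$. For vertical fields $U,V$ and a horizontal field $X$,
\[
T(U,V)_\Ho=-[U,V]_\Ho,\qquad T(U,X)_\Ho=\nabla_UX-[U,X]_\Ho .
\]
It follows that a structure is foliated exactly when $\V$ is integrable, $g$ is bundle-like and $\nabla|_\Ho$ is the transverse Levi-Civita connection. The structures of \cite{Bau} are foliated. In the foliated case $R|_\Ho$ is the curvature of the local leaf spaces, see \cite{Ton}. In particular $R(U,\cdot)|_\Ho=0$ and $\nabla_UR|_\Ho=0$ for vertical $U$.

\begin{theorem}\label{preserved}
The following statements hold on the whole interval $[0,t_*)$.
\begin{enumerate}
\item A foliated structure stays foliated. The foliation does not move, and the transverse metric evolves by the transverse Ricci flow.
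\item If $\dim M=3$ and $\Ho_0$ is a contact structure, then so is $\Ho_t$.
\end{enumerate}
\end{theorem}

\begin{proof}
We work on a compact time interval. Suppose that a tensor $S$ satisfies
\begin{equation}\label{linear}
|\Box S|\le C(|S|+|DS|).
\end{equation}
Then $\Box|S|^2\le C|S|^2$, so $S$ stays zero if it vanishes initially.

(i) The curvature preserves the splitting. So by \eqref{evolT}, $S=T_\Ho$ satisfies \eqref{linear}, and it stays zero. The first equation of \eqref{flow2} then gives $\partial_t\theta_\Ho=-\Ric\circ\theta_\Ho$, where $\Ric$ is the transverse Ricci tensor. Hence $\V=\ker\theta_\Ho$ is constant, and $\partial_tg_\Ho=-2\Ric$.

(ii) Let $S$ be the restriction of $T_\V$ to horizontal arguments. For horizontal $a$ we have $T_ja=(T_ja)_\Ho+S(e_j,a)$. Inserting this in \eqref{evolT} shows that $S$ satisfies \eqref{linear}. In dimension three $S$ is a section of a line bundle, and $\Ho$ is contact exactly when $S$ has no zero. As long as this holds, \eqref{linear} gives $\partial_t|S|\ge-C|S|$ at a spatial minimum of $|S|$. So $\min|S|$ decays at most exponentially and cannot reach zero.
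\end{proof}

For $m=0$, part (i) says that the flow of a Riemannian metric with its Levi-Civita connection is Hamilton's flow.

\subsection{Long time existence}

In the foliated case the distribution and the metric of the leaves still solve a nonlinear system. We now give two classes for which this system creates no singularity.

Suppose first that $m=1$. Let $Z$ be a local unit vertical field and $\eta$ its dual form. Then $T=d\eta\otimes Z$, and we put
\[
F_{ik}=d\eta(X_i,X_k),\qquad \kappa_i=d\eta(X_i,Z).
\]
The form $F$ is the curvature of $\Ho$, and $\kappa$ is the mean curvature of the leaves up to sign. We have $T_je_i=F_{ji}Z$ and $T_jZ=\kappa_jZ$. So \eqref{evolT} becomes
\begin{align}
\Box\kappa_i&=2\kappa_j\nabla_j\kappa_i,\label{burgers}\\
\Box F_{ik}&=2F_{jk}\nabla_j\kappa_i-2F_{ji}\nabla_j\kappa_k+(\mathcal QF)_{ik},\label{evolF}
\end{align}
where $(\mathcal QF)_{ik}=-F(e_j,R(e_i,e_k)e_j)$. The identity $\Lie_Zd\eta=-d\kappa$ gives
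\begin{equation}\label{bianchi}
\nabla_ZF_{ik}=\nabla_k\kappa_i-\nabla_i\kappa_k .
\end{equation}

\begin{remark}\label{illposed}
The quadratic torsion term in $\Rc$ cannot be chosen freely. Multiply it by a constant $c$, and linearize the foliated flow at the three-dimensional Heisenberg group, keeping the flat transverse metric. The speed of $\eta(X_i)$ changes by $(c-1)\kappa_jF_{ji}$, so that
\[
\partial_t\kappa_i=\Dh\kappa_i+(1-c)F_{ji}Z\kappa_j .
\]
If $F_{12}=1$, the top of the spectrum at vertical frequency $\zeta$ is $(|1-c|-1)|\zeta|$. The linearized equation is therefore ill-posed when $|1-c|>1$. This includes $c=-1$, for which the distribution follows the natural Yang--Mills type equation $\partial_tX_i=\sum_j[X_j,[X_j,X_i]]$.
\end{remark}

For general $m$, we say that a foliated structure is \emph{of Carnot type} if $\V$ has a $\nabla$-parallel orthonormal frame $Z_1,\dots,Z_m$ such that the forms $T^\alpha=\langle T,Z_\alpha\rangle$ satisfy
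\begin{equation}\label{triangular}
T^\alpha(Z_\beta,\cdot)=0\qquad\text{for }\beta\ge\alpha .
\end{equation}
Each map $T(X,\cdot)|_\V$ then has trace zero, so the leaves are minimal.

\begin{example}[Carnot groups]
Consider a tower of principal circle bundles over a closed Riemannian manifold, with an arbitrary connection form at each level. Declaring these forms orthonormal and parallel gives a structure of Carnot type. A compact quotient of a Carnot group of any step is of Carnot type as well, for a graded left invariant frame and the associated flat connection. There the horizontal frame evolves by $\partial_tX_i=-\sum_j[X_j,[X_j,X_i]]$. Groups of step two are fixed points of the flow.
\end{example}

\begin{theorem}\label{long}
Consider a foliated initial structure.
\begin{enumerate}
\item If $m=1$, then $\max_M|\kappa|$ is non-increasing.
\item If the structure is of Carnot type, it stays of Carnot type.
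\end{enumerate}
In both cases, $t_*<\infty$ implies that the transverse curvature is unbounded on $[0,t_*)$. In particular, the solution exists for all time if the transverse metric is Ricci flat.
\end{theorem}

\begin{proof}
(i) The first claim follows from \eqref{burgers} and the maximum principle. Suppose that $t_*<\infty$ and that the transverse curvature is bounded. By \eqref{evolF}, $w=1+|F|^2$ satisfies $\Box w\le C(1+|D\kappa|)w$. Lemma \ref{bernstein} with $u=\kappa$ bounds $F$. So $\K$ is bounded, which contradicts Theorem \ref{main}.

(ii) By \eqref{evolR}, $R|_\V$ satisfies \eqref{linear}, and so it stays zero. Then $\Y$ acts trivially on $E_\V$, and the sections $Z_\alpha$ of $E_\V$ stay parallel. Since $T$ is vertical, \eqref{evolT} reduces to
\[
\Box T^\alpha=\mathcal B(T^\alpha).
\]
Let $S$ be the collection of the one-forms in \eqref{triangular}. We have
\[
T_jZ_\beta=\sum_{\gamma>\beta}T^\gamma(e_j,Z_\beta)Z_\gamma+O(|S|),\qquad R(Z_\beta,\cdot)e_j=0 .
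\]
Hence $S$ satisfies \eqref{linear} and stays zero.

It follows that only the components $T^\gamma$ with $\gamma<\alpha$ contribute to the factors $T_j$ in $\mathcal B(T^\alpha)$. Therefore
\[
\Box|T^\alpha|^2\le C\Big(|R|+\sum_{\gamma<\alpha}|T^\gamma|^2\Big)|T^\alpha|^2 ,
\]
with no summation over $\alpha$. If $t_*<\infty$ and the transverse curvature is bounded, induction on $\alpha$ bounds $T$. This again contradicts Theorem \ref{main}.
\end{proof}

\subsection{Convergence to the Hopf fibration}

Let $\pi:(M,g)\to(B,h)$ be a Riemannian submersion whose fibers are oriented circles, with its foliated adapted structure. No invariance along the fibers is assumed, either for $\Ho$ or for $g$. Suppose that the Ricci flow $h_t$ of the base has a finite maximal time $t_B$, and put $\lambda=2(t_B-t)$. We say that a quantity is \emph{small} if it is $O(\lambda^\delta)$ as $t\to t_B$, for some $\delta>0$.

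\begin{theorem}\label{convergence}
Assume that $\lambda^{-1}h_t-h_\infty$ is small in each $C^k$ norm, where the metric $h_\infty$ satisfies $\Ric=h_\infty$ and has non-negative curvature operator. Then $t_*=t_B$, and the structures
\[
\big(\lambda^{-1}g_\Ho\oplus g_\V,\ \Ho,\ \nabla\big)(t)
\]
converge smoothly as $t\to t_*$. In the limit the fibers are geodesics of equal length, and $\Ho$ is a principal connection with harmonic curvature over $(B,h_\infty)$.
\end{theorem}

\begin{proof}
Theorems \ref{preserved} and \ref{long} give $t_*=t_B$ and a bound on $\kappa$. Hats refer to the rescaled structure. Thus $\hat F=\lambda F$, $\hat\kappa=\lambda^{1/2}\kappa$, $\hat R=\lambda R$ and $\hat D=\lambda^{1/2}D$, while $\nabla_Z$ is unchanged. In particular $\hat\kappa$ is small.

\emph{Step 1: $\hat F$ is bounded.} For $h_\infty$, the Weitzenb\"ock operator on two-forms is $2-\mathcal Q$. It is non-negative when the curvature operator is non-negative \cite{GM}. Hence $\langle\mathcal QF,F\rangle\le(2\lambda^{-1}+C\lambda^{\delta-1})|F|^2$ along the flow. Since $\partial_t\lambda=-2$, \eqref{evolF} gives
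\[
\Box|\hat F|^2\le C\big(\lambda^{\delta-1}+|D\kappa|\big)|\hat F|^2 .
\]
The function $\lambda^{\delta-1}$ is integrable. We conclude by Lemma \ref{bernstein}, with $u=\kappa$ and $w=(1+|\hat F|^2)\exp\big(-C\int_0^t\lambda^{\delta-1}\big)$.

\emph{Step 2: each $\kappa^{(b)}=\nabla_Z^b\kappa$ is bounded.} By \eqref{commute} and \eqref{ricci},
\[
\Box\nabla_Zu=\nabla_Z\Box u+2\kappa_j\nabla_j\nabla_Zu,\qquad \nabla_Z\nabla_ju=\nabla_j\nabla_Zu+\kappa_j\nabla_Zu .
\]
Starting from \eqref{burgers}, induction gives
\[
\Box\kappa^{(b)}=\sum_{p+q=b}\kappa^{(p)}*D\kappa^{(q)}+\sum_{p+q+r=b}\kappa^{(p)}*\kappa^{(q)}*\kappa^{(r)} .
\]
Neither $F$ nor $R$ appears here. Assume that $u=(\kappa^{(0)},\dots,\kappa^{(b)})$ is bounded, and let $w=1+|\kappa^{(b+1)}|^2$. Then $|\Box u|\le C(1+|Du|)$ and $\Box w\le C(1+|Du|)w$. Lemma \ref{bernstein} bounds $w$.

\emph{Step 3: each $\hat\nabla^k\hat\K$ is bounded.} For $t_1$ near $t_*$, rescale the flow on $[t_1-\lambda(t_1),t_1]$ by Proposition \ref{scaling}, with $\alpha^2=1/\lambda(t_1)$ and $\beta=1$. This gives a flow on an interval of length one. On it, $\K$ and all the $\kappa^{(b)}$ are bounded independently of $t_1$.

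Assume that $\K,\dots,\nabla^k\K$ are bounded for this flow on a final subinterval, and let $u=\nabla^k\K$. Consider a component of $\nabla u$. If one of its derivatives is horizontal, \eqref{ricci} moves that derivative to the front, at the cost of bounded terms. The other components are $\nabla_Z^{k+1}R=0$, the bounded tensor $\kappa^{(k+1)}$, and $\nabla_Z^{k+1}F$. The last one reduces to the first case by \eqref{bianchi}. So $|\nabla u|\le C(1+|Du|)$, and Lemma \ref{gain} bounds $\nabla u$ on a smaller final subinterval. The claim follows by induction.

Landau's inequality along the integral curves of the fields $Y_a$ gives
\[
\max|\hat\nabla v|^2\le C\max|v|\,\max|\hat\nabla^2v|
\]
for every tensor $v$. So if $v$ is small and all its derivatives are bounded, then all its derivatives are small. This applies to $\hat\kappa$.

\emph{Step 4: the divergence of $\hat F$ is small.} Let $N_k=\nabla_iF_{ik}$ and $R_{ijkl}=\langle R(e_i,e_j)e_k,e_l\rangle$. Combining \eqref{commute}, \eqref{evolF} and \eqref{bianchi}, we find
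\begin{align*}
\Box N_k={}&2(\nabla_jF)(\Ric\,e_j,e_k)+(2R_{ijkl}-R_{ikjl})\nabla_iF_{jl}\\
&+(\mathrm{div}R)*F+DF*D\kappa+F*DD\kappa .
\end{align*}
The second term vanishes, by the first Bianchi identity and the skew-symmetry of $F$. Since $h_\infty$ is Einstein, $\widehat{\Ric}-\mathrm{id}$ and $\widehat{\mathrm{div}R}$ are small. With Step 3 we obtain, for some $\delta\in(0,1/2)$,
\[
\Box N=2\lambda^{-1}N+O(\lambda^{\delta-5/2}),\qquad\text{that is,}\qquad \Box(\lambda N)=O(\lambda^{\delta-3/2}).
\]
The maximum principle gives $|\lambda N|\le C\lambda^{\delta-1/2}$. So $\hat N=\lambda^{3/2}N$ is small.

\emph{Step 5: convergence.} The rescaled pair satisfies
\[
\lambda\,\partial_t\hat\theta=(\Pi-\hat\Rc)\circ\hat\theta,\qquad \lambda\,\partial_t\nabla=\hat\Y\circ\hat\theta .
\]
Here $\hat\Y=\widehat{\mathrm{div}R}$, and
\[
\hat\Rc e_i=\widehat{\Ric}\,e_i-(\hat N_i+\hat\kappa_j\hat F_{ji})Z,\qquad
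\hat\Rc Z=-(\hat\nabla_j\hat\kappa_j+|\hat\kappa|^2)Z .
\]
So $\Pi-\hat\Rc$ and $\hat\Y$ are small, and by Step 3 so are all their derivatives. Lemma \ref{ode} gives smooth convergence.

In the limit $\hat\kappa=0$ and $\hat N=0$. The first equation says that $\iota_Zd\eta=0$. Hence the fibers are geodesics of equal length, and $Z$ generates a free circle action that preserves $\eta$. The curvature $d\eta$ descends to a closed form on $B$. The second equation says that this form is coclosed.
\end{proof}

\begin{corollary}\label{hopf}
Assume that the circle bundle has non-zero Euler class. Assume also that $B$ is $\mathbf S^2=\mathbb{CP}^1$ with an arbitrary metric, or $\mathbb{CP}^k$ with the Fubini--Study metric. Then, for every distribution transverse to the fibers, the rescaled flow converges to the standard sub-Riemannian structure on a lens space $\mathbf S^{2k+1}/\mathbb Z_e$. If $k=1$ and the initial distribution is contact, then the whole deformation consists of contact structures.
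\end{corollary}

\begin{proof}
The Fubini--Study metric is Einstein with non-negative curvature operator, and it shrinks homothetically. On $\mathbf S^2$, the normalized Ricci flow of any metric converges to a round metric, exponentially fast in each $C^k$ norm \cite{Ham88,Chow}. So Theorem \ref{convergence} applies in both cases.

The limiting curvature is harmonic and represents a non-zero class, so it is a non-zero multiple of the K\"ahler form. Over a simply connected base, a circle bundle with connection is determined by its curvature up to isomorphism. The limit is therefore a quotient of the Hopf fibration. The last assertion is Theorem \ref{preserved}(ii).
\end{proof}

\end{document}
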